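# Occupation Time Fluctuations in Branching Systems with Any Number of Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study particle systems on a locally compact Abelian group with $k$ levels of critical finite variance branching. The number $k$, the offspring laws and the Lévy motion are arbitrary. We prove that the occupation time is asymptotically Gaussian if and only if it obeys the law of large numbers, and we give an explicit criterion for this. For symmetric motion the criterion is $t^kp(t)\to0$, where $p(t)$ is a smoothed return density. If the offspring laws have third moments, we determine the exact order of the Kolmogorov distance from the normal law. We also obtain functional limit theorems. When the Green operator $G$ of a symmetric motion has a finite $(k+1)$-st power, the limiting covariance kernel is $2G\prod_{j\le k}(I+v_jG/2)$, as Dawson, Gorostiza and Wakolbinger predicted from the cases $k\le2$.

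**Table of contents**

1. Introduction
2. General notions, results and comments
3. Examples of individual motions
4. Proofs

Appendix. References.

## 1. INTRODUCTION

Let $X_t$ be the counting measure of a particle system on a group $S$, with mean equal to the Haar measure $\rho$ at all times, and let $Y_t=\int_0^t(X_s-\rho)\,ds$ be its occupation time fluctuation. We ask when $Y_t$ has a Gaussian limit under some norming. The systems we consider are the multilevel branching systems of Dawson and Hochberg$^{(10)}$, in which particles, families of particles, families of families, and so on, are copied or removed.

We begin with earlier work. For one level of branching and Brownian motion the normings were found by Cox and Griffeath$^{(7)}$ and by Iscoe$^{(15)}$. Dawson, Gorostiza and Wakolbinger$^{(8)}$, cited below as DGW, proved Gaussian limits for $k\le2$ levels of binary branching and symmetric motions with positive densities. They assume that $G^k$ is finite. They also impose a growth condition when $G^{k+1}$ is infinite, and a decay condition on the semigroup when $k=2$ and $G^3$ is finite. For $k\geq3$ they conjecture the form of the covariance. Further examples appear in a later paper of theirs$^{(9)}$.

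For $k=1$, functional limit theorems were obtained by Bojdecki, Gorostiza and Talarczyk$^{(4)}$ for stable motions and by Birkner and Zähle$^{(3)}$ for lattice walks. Miłoś$^{(17,18)}$ treated stable motions with general offspring laws and equilibrium initial states. In critical and large dimensions his proof of tightness uses a fourth moment, and he asks whether this is needed. Bojdecki et al.$^{(5)}$ (Section 4.6) point out that functional theorems for the general systems of DGW were lacking. We know of no fluctuation theorem for $k\ge3$.

We give a necessary and sufficient condition for the Gaussian limit, valid for every $k$, every Lévy motion and all finite variance laws. The condition is that the standard deviation of the occupation time be small compared with its mean. It can hold when $G^k$ is infinite.

The proof rests on one estimate: after a truncation, the third cumulant of the occupation time is at most a constant times the squared variance divided by the mean. To obtain it we follow three marked lines of descent through the hierarchy. This is a multilevel form of the many-to-few method (Harris and Roberts$^{(13)}$), related to the backward trees of Gorostiza and Wakolbinger$^{(12)}$ and Hochberg and Wakolbinger$^{(14)}$. For tightness we use association, as in Newman and Wright$^{(20)}$; see Burton and Kim$^{(6)}$ for Poisson cluster measures.

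Section 2 states the results, Section 3 gives examples, and Section 4 contains the proofs. The initial conditions are constructed in the Appendix.

## 2. GENERAL NOTIONS, RESULTS AND COMMENTS

### 2.1. The individual motion

Let $S$ be a second countable locally compact Abelian group, and let $W_t$ be a càdlàg Lévy process on $S$, with semigroup $T_t$ and adjoint $T_t^*$. We write
$$\langle\nu,\psi\rangle=\int\psi\,d\nu,\qquad(\psi,\psi')_\rho=\langle\rho,\psi\psi'\rangle,\qquad G_t=\int_0^tT_s\,ds,\qquad G=G_\infty,$$
and $\|\cdot\|$ is the supremum norm. On the dual group, with Plancherel measure $d\chi$, we have $\widehat{T_t\psi}=e^{-t\Psi}\hat\psi$, where $\Psi$ is continuous and $q:=\operatorname{Re}\Psi\ge0$.

We fix an arbitrary $\varphi\in\mathcal C_c^+(S)$ with $\langle\rho,\varphi\rangle=1$, and define the finite measure $\mu(d\chi)=|\hat\varphi(\chi)|^2d\chi$.

Some statements use the standing assumption of DGW:

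**(S)** For each $s>0$, the law of $W_s-W_0$ has a strictly positive symmetric density.

For symmetric motion we put
$$p(t)=(\varphi,T_t\varphi)_\rho=\int e^{-t\Psi}d\mu,\qquad \Gamma(t)=\int_0^tr^kp(r)\,dr .$$
Under (S), $\Gamma(\infty)<\infty$ means that $G^{k+1}$ is finite.

### 2.2. Main results

Fix $k\ge0$ and write $[k]=\{1,\dots,k\}$. A *0-family* is a particle, and a *$j$-family* is a finite collection of $(j-1)$-families. Particles move independently according to $W$.

In *level $j$ branching*, $j\in[k]$, each $(j-1)$-family is replaced at rate $V_j$ by a random number $N_j$ of exact copies, which remain in the same $j$-family. All clocks and offspring numbers are independent. We assume
$$EN_j=1,\qquad 0<v_j:=V_j\,E[N_j(N_j-1)]<\infty,$$
and put $v_J=\prod_{j\in J}v_j$ and $v=v_{[k]}$. For binary branching, $v_j=V_j$.

Let $0\le m\le k$ and $a\ge0$. Start at time $-a$ with a Poisson system of intensity $\rho$, each particle being the only one in its $k$-family. Let the levels $j\le m$ branch from time $-a$ on, and the other levels from time $0$ on. The measure $X_s$ counts all the particles present at time $s$.

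The *system of type $(k,m)$* is the limit as $a\to\infty$ (see the Appendix), so its lowest $m$ levels start in equilibrium. For this purpose we assume
$$\int q^{-m}d\mu<\infty. \tag{2.2.1}$$
For $m=0$, the plain Poisson start, this is no restriction. For $m\ge1$ it says that $\int_0^\infty r^{m-1}\|T_r\varphi\|_2^2\,dr<\infty$, which under (S) is finiteness of $G^m$. The three systems of DGW have types $(0,0)$, $(1,0)$ and $(2,1)$.

Put $\lambda_j=0$ for $j\le m$ and $\lambda_j=1/t$ for $j>m$, and define
$$\sigma_t^2=\operatorname{Var}\langle Y_t,\varphi\rangle,\qquad g_t=\int\operatorname{Re}\frac1{1/t+\Psi}\ \prod_{j=1}^k\Big(1+\frac1{\lambda_j+q}\Big)d\mu .$$

Limits are taken as $t\to\infty$, and $\mathcal N$ is a standard normal variable. Statements about the process $(Y_{tw})_{w\in[0,1]}$ refer to the law of $(\langle Y_{tw},\psi_i\rangle)_{i\le n}$ in $C([0,1],\mathbb R^n)$, for arbitrary $\psi_1,\dots,\psi_n\in\mathcal C_c(S)$.

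**Theorem 2.2.1.** *For every Lévy motion and every type $(k,m)$ we have $\sigma_t^2\asymp tg_t$, and the following are equivalent:*

*(i) $g_t/t\to0$.*

*(ii) $t^{-1}\langle Y_t,\varphi\rangle\to0$ in probability.*

*(iii) $c_t^{-1}\langle Y_t,\varphi\rangle\Rightarrow\mathcal N$ for some norming $c_t>0$.*

*(iv) $\sigma_t^{-1}\langle Y_t,\varphi\rangle\Rightarrow\mathcal N$.*

*For symmetric motion they are also equivalent to*

*(v) $t^kp(t)\to0$.*

*If (i) holds, the processes $\sigma_t^{-1}Y_{tw}$ are tight. Every subsequential limit is centered Gaussian, and its covariance is the limit of the covariances.*

**Theorem 2.2.2.** *Let $\mathcal K_t=\sup_x|P(\langle Y_t,\varphi\rangle\le x\sigma_t)-P(\mathcal N\le x)|$. If $EN_j^3<\infty$ for all $j$, then for every Lévy motion and every type,*
$$c\min\{1,\sqrt{g_t/t}\}\le\mathcal K_t\le C\min\{1,\sqrt{g_t/t}\},\qquad t>0,$$
*with positive constants independent of $t$. The lower bound needs only second moments.*

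To describe the limits, for $J\subset[k]$ let $\Delta_J(s)$ be the set of $u=(u_j)_{j\in J}$ such that $u_j$ increases with $j$, all $u_j<s$, and $u_j>0$ for $j>m$. Let $\tau$ denote the smallest $u_j$. For $J=\emptyset$ we put $\tau=s$ and omit the integration over $\Delta_J(s)$.

**Theorem 2.2.3.** *Assume (S) and $t^kp(t)\to0$.*

*(a) If $\Gamma(\infty)<\infty$, then $t^{-1/2}Y_{tw}$ converges to the centered Gaussian process with covariance*
$$2(w\wedge w')\Big(\psi,\ G\prod_{j=1}^k\Big(I+\frac{v_j}2G\Big)\psi'\Big)_\rho .$$

*(b) If $\Gamma(\infty)=\infty$, then $\sigma_t^{-1}Y_t\Rightarrow\mathcal N\rho$, and*
$$\sigma_t^2\sim v\int_0^t\!\!\int_0^t\!\!\int_{\Delta_{[k]}(s\wedge s')}p(s+s'-2\tau)\,du\,ds\,ds' .$$
*For $m=k-1$ the right side equals $2^{1-k}v\int_0^t(\varphi,G_s^2G^{k-1}\varphi)_\rho\,ds$.*

*(c) Suppose in case (b) that $p$ is regularly varying with index $-\theta$. If $\theta=k+1$, then $\sigma_t^2\sim2^{1-k}v\,t\,\Gamma(t)/k!$, and $\sigma_t^{-1}Y_{tw}$ converges to a standard Brownian motion times $\rho$. If $k<\theta<k+1$, then $(v\,t^{k+2}p(t))^{-1/2}Y_{tw}\Rightarrow\xi_w\rho$, where $\xi$ is centered Gaussian and*
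$$E\xi_w\xi_{w'}=\int_0^w\!\!\int_0^{w'}\!\!\int_{\Delta_{[k]}(s\wedge s')}(s+s'-2\tau)^{-\theta}\,du\,ds'\,ds .$$

**Theorem 2.2.4.** *Assume (S). If $\Gamma(t)/t\to\infty$, in particular if $t^kp(t)\to\infty$, then $t^{-1}\int_0^t\langle X_s,\varphi\rangle ds\to0$ in probability. For $m=0$ the condition $\Gamma(t)/t\to\infty$ is also necessary.*

### 2.3. Comments on the assumptions and the results

1. Theorem 2.2.3(a) proves the formula conjectured in DGW, Subsection 2.3, Comment 6. Parts (a) and (b) contain their Theorems 2.2.1–2.2.3, without the growth and decay conditions.

2. The decay condition, about which DGW ask in their Comment 2, is in fact automatic. Lemma 4.1.1 gives $\|T_t\psi\|\le Cp(t)$. Since $p$ decreases, finiteness of $G^3$ implies $p(t)=o(t^{-3})$.

3. Up to constants, the inner integral in Theorem 2.2.3(c) is $|s-s'|^{k-\theta}$ for $m=k$, and $|s-s'|^{k-\theta}-(s+s')^{k-\theta}$ for $m=k-1$. Thus $\xi$ is a fractional and a sub-fractional Brownian motion, respectively, as was known for $k=1$.$^{(3,4,17)}$

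4. Tightness requires only second moments. It extends to Schwartz test functions (Remark 4.4.1), which answers the question of Miłoś$^{(18)}$.

5. If $g_t\asymp t$, the variables $t^{-1}\int_0^t\langle X_s,\varphi\rangle ds$ are bounded in $L^2$. By (4.4.2) below, their limit points are non-degenerate laws on $[0,\infty)$ with mean 1. We do not identify these laws, and we do not treat infinite variance branching.

## 3. EXAMPLES OF INDIVIDUAL MOTIONS

### 3.1. Stable processes and hierarchical random walks

For the symmetric $\alpha$-stable process in $\mathbb R^d$ we have $p(t)\sim\kappa t^{-d/\alpha}$, and (2.2.1) means $d>m\alpha$. The theorems give the following.

| Dimension | Limit behavior | Norming | Order of $\mathcal K_t$ (third moments) |
|---|---|---|---|
| $d<k\alpha$ | occupation time is $o(t)$ in probability | | $1$ |
| $d=k\alpha$ | non-Gaussian | $t$ | $1$ |
| $k\alpha<d<(k+1)\alpha$ | $\xi_w\rho$ | $t^{(k+2-d/\alpha)/2}$ | $t^{(k-d/\alpha)/2}$ |
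| $d=(k+1)\alpha$ | Brownian motion times $\rho$ | $(t\log t)^{1/2}$ | $(\log t/t)^{1/2}$ |
| $d>(k+1)\alpha$ | Theorem 2.2.3(a) | $t^{1/2}$ | $t^{-1/2}$ |

For the $c$-hierarchical walk of order $N$, Lemma 3.1.1 of DGW gives $p(t)\asymp t^{-\log N/\log(N/c)}$. For $k\ge1$ the limit is therefore Gaussian exactly when $c>N^{(k-1)/k}$.

### 3.2. A motion with infinite $G^k$

The symmetric process on $\mathbb R$ with Lévy measure $x^{-2}\log(e+|x|)\,dx$ has $\Psi(z)\asymp|z|\log(1/|z|)$ near $0$. Adding $k-1$ independent Cauchy coordinates gives $p(t)\asymp t^{-k}/\log t$. Here $G^k=\infty$, yet the Gaussian limit holds for every $m<k$. For $k=1$ this motion is recurrent.

### 3.3. Brownian motion with drift

Let $m=0$, $k\ge1$ and $\Psi(z)=|z|^2/2-iz_1$ on $\mathbb R^d$. Integration over $z_1$ gives, for $t\geq 1$,
$$g_t\asymp\int_{\{z\in\mathbb R^{d-1}:\,|z|\le1\}}(1/t+|z|^2)^{-k}dz .$$
The limit is Gaussian exactly when $d\ge2k$. Without drift the condition is $d\ge2k+1$.

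## 4. PROOFS

Constants $c,C>0$ may change from line to line. They never depend on $t$ or $a$.

### 4.1. Estimates for the motion

Every $\psi\in\mathcal C_c^+(S)$ is bounded by a finite sum of translates of any given non-zero element of $\mathcal C_c^+(S)$. We call this the *covering property*. It shows, in particular, that (2.2.1) does not depend on $\varphi$.

**Lemma 4.1.1.** *For $\psi\in\mathcal C_c^+(S)$ there is $C$ such that $\|A\psi\|\le C\int|\hat A|\,d\mu$ whenever $A$ is convolution with a finite positive measure and $\hat A$ is its Fourier multiplier.*

*Proof:* For $\psi=\varphi*\check\varphi$, where $\check\varphi(x)=\varphi(-x)$, this is Fourier inversion. The covering property gives the general case. $\Box$

The next lemma is a ratio limit theorem of a classical kind (cf. Stone$^{(21)}$).

**Lemma 4.1.2.** *Under (S), $(\psi,T_t\psi')_\rho/p(t)\to\langle\rho,\psi\rangle\langle\rho,\psi'\rangle$ for $\psi,\psi'\in\mathcal C_c(S)$, and $\limsup\|T_t\varphi\|/p(t)\le1$.*

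*Proof:* The function $e^{-\Psi}$ vanishes at infinity and equals 1 only at the trivial character $\chi_0$. So, given a neighborhood of $\chi_0$, we have $\Psi\ge\delta$ outside it for some $\delta>0$, while $p(t)\ge ce^{-\delta t/2}$. Since $\hat\varphi(\chi_0)=1$, it follows that
$$p(t)^{-1}\int e^{-t\Psi}F\,d\chi\to F(\chi_0)$$
for every continuous integrable $F$. This proves the first assertion.

Taking $F=|\hat\varphi\hat\eta|$, with $\eta\in\mathcal C_c^+(S)$ of integral 1, gives $\limsup\|T_t(\varphi*\eta)\|/p(t)\le1$. There is $\psi\in\mathcal C_c^+(S)$ such that for every $\epsilon>0$ we can choose $\eta$ with $\varphi\le\varphi*\eta+\epsilon\psi$. Finally, $\|T_t\psi\|\le Cp(t)$ by Lemma 4.1.1. $\Box$

### 4.2. Marked lines of descent and second moments

Let $a<\infty$. A *clan* is the evolving $k$-family of one initial particle. The clans form a Poisson system whose intensity $R=R^a$ is the law of a clan, integrated over its starting point with respect to $\rho$.

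Take times $s_1,\dots,s_n\ge0$ and particles $e_1,\dots,e_n$ of one clan, with $e_i$ alive at time $s_i$. Place mark $i$ on the ancestor of $e_i$ up to time $s_i$, and then remove it. A branching event is *separating* if the marks in the replaced family pass to $b\ge2$ different copies. The *history* of the tuple lists the separating events, each with its time, its level and its partition of the marks.

**Lemma 4.2.1.** *The expected number of tuples in a clan with a given feasible history has density*
$$\prod V_j\,E[N_j(N_j-1)\cdots(N_j-b+1)]$$
*with respect to Lebesgue measure on the event times. The product runs over the separating events, $j$ being the level and $b$ the number of blocks. If specified events are required to have at most $M$ offspring, the corresponding expectations are restricted to $\{N_j\le M\}$.*

*Proof:* The history determines the number $n_j(u)$ of marked $(j-1)$-families at time $u$. Let $H=\int\sum_jV_jn_j(u)\,du$, where the sum is over the levels active at time $u$.

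Classify the tuples by the list of all events that hit marked families, together with the copies chosen by the marks. A given list has probability density $e^{-H}\prod V_jP(N_j=l)$, where $l$ is the offspring number of the event. An event with $b$ blocks allows $l(l-1)\cdots(l-b+1)$ choices of copies. A non-separating event therefore has total weight $V_jEN_j=V_j$. Summing over the number, times and families of the non-separating events produces the factor $e^{H}$, which cancels $e^{-H}$. All terms are non-negative, so these summations are justified. $\Box$

Let $D_{il}(u)$ be the least $j$ such that marks $i$ and $l$ lie in the same $j$-family at time $u$. A level $j$ event that separates these two marks raises $D_{il}$ from a value below $j$ to $j$. No other event changes it. Hence the history of a pair consists of a set $J\subset[k]$ and a point $u\in\Delta_J(s_1\wedge s_2)$ with $\tau\geq-a$, and it has weight $v_J$. The two marks share a particle until time $\tau$.

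Given the genealogy, the positions form a tree-indexed Lévy process, and $\rho$ is invariant for the motion. Thus $EX_s=\rho$ and
$$\operatorname{Cov}(\langle X_s,\psi\rangle,\langle X_{s'},\psi'\rangle)=\sum_{J\subset[k]}v_J\int_{\Delta_J(s\wedge s')}1_{\{\tau\geq-a\}}\,(T_{s-\tau}\psi,T_{s'-\tau}\psi')_\rho\,du. \tag{4.2.1}$$

For the moment, let $\sigma_t^2$ denote the integral over $[0,t]^2$ of the right side, with $a=\infty$ and $\psi=\psi'=\varphi$. Corollary 4.3.1 will show that this is the variance of the limiting system. By the covering property and the triangle inequality in $L^2$, changing $\varphi$ changes $\sigma_t$ by a bounded factor. Put
$$B_J=\operatorname{Re}(1/t+\Psi)^{-1}\prod_{j\in J}(\lambda_j+q)^{-1},\qquad\text{so that}\qquad g_t=\sum_J\int B_J\,d\mu .$$

**Lemma 4.2.2.** *Let $\psi=\psi'=\varphi$. For an interval $I\subset[0,t]$, the integral over $I^2$ of the $J$-th term of (4.2.1) is at most $C|I|\int B_J\,d\mu$. Moreover, $\sigma_t^2\asymp tg_t$.*

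*Proof:* Let $r_j$ be the gap from $u_j$ to the next event time, or to $s\wedge s'$ for the last event. Let $r=\sum r_j$ and $h=|s-s'|$. The integrand is
$$(T_r\varphi,T_{r+h}\varphi)_\rho=\int e^{-2rq}\operatorname{Re}e^{-h\Psi}\,d\mu\ \ge0 .$$
We have $h\le t$, and $r_j\le t$ for $j>m$. Multiply the integrand by $e^{1-h/t}\prod e^{1-\lambda_jr_j}\ge1$ and integrate over $[0,\infty)$, first in $h$ and then in the gaps. This gives the upper bounds.

For the lower bound, restrict to $s\wedge s'\in[t/2,3t/4]$ and to $r_j\le t/(2k)$ for $j>m$. The remaining gaps are then unconstrained. Insert the factor $(1-4h/t)_+^2\le1$. For $\operatorname{Re}z\ge0$,
$$\operatorname{Re}\int_0^1(1-x)^2e^{-xz}dx\ge c\operatorname{Re}\frac1{1/4+z}.$$
Indeed, at $z=iy$ the left side is $2(y-\sin y)/y^3\ge c/(1+y^2)$. Both sides are harmonic and vanish at infinity, so the maximum principle applies.

With $z=t\Psi/4$, the $h$-integral is thus at least $cB_\emptyset$. The $r_j$-integral is at least $c/(\lambda_j+q)$. Summing over $J$ gives $\sigma_t^2\ge ctg_t$. $\Box$

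### 4.3. The third moment estimate

Let $L$ be the contribution of one clan to $\int_0^t\langle X_s,\varphi\rangle ds$. Then $R[L]=t$, and $R[L^2]\uparrow\sigma_t^2$ as $a\to\infty$. For $M\ge2$, call a pair of particles *good* if all its separating events have at most $M$ offspring. Let $L_M^{(2)}$ be the part of $L^2$ that comes from good pairs.

**Proposition 4.3.1.** *We have $R[L\,L_M^{(2)}]\le C_M\sigma_t^2g_t$. If all $EN_j^3<\infty$, then $R[L^3]\le C\sigma_t^2g_t$.*

*Proof:* **1. Reduction by symmetry.** If a triple contains a good pair, then every event with three blocks has at most $M$ offspring. We bound the contribution of all triples with this last property, which is symmetric in the marks.

Let $\tau_{il}$ be the time until which marks $i$ and $l$ share a particle. The two smallest of these three times coincide. At the cost of a factor 3 we may therefore assume that $\tau:=\tau_{12}\ge\tau_{13}=\tau_{23}=:\tau'$. The positions then contribute
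$$\big(T_{s_1-\tau}\varphi\cdot T_{s_2-\tau}\varphi,\ T^*_{\tau-\tau'}T_{s_3-\tau'}\varphi\big)_\rho. \tag{4.3.1}$$

**2. Adding the third mark.** Call a separating event *old* if it separates 1 from 2, and *new* otherwise.

The old events form the history of the pair $(1,2)$, so there are at most $k$ of them. At an old event, mark 3 is absent, follows 1, follows 2, or enters a third copy. By Lemma 4.2.1, these four possibilities have total weight at most $(3+M)v_j$.

A new event separates mark 3 from all other marks in its family, and it has weight $v_j$. Consider $\min_iD_{i3}$, the minimum being over those $i\in\{1,2\}$ not yet removed. This quantity never decreases, and a new event of level $j$ raises it from below $j$ to $j$. So the levels of the new events increase strictly in time, and these events are described by some $J\subset[k]$ and $u\in\Delta_J(s_3)$. Furthermore, $\tau'$ is the minimum of $\tau$, $s_3$ and the times of the new events.

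The history of the triple is determined by the history of the pair, the choices at the old events, and $(J,u)$. Comparing (4.3.1) with (4.2.1), we obtain
$$R[L\,L_M^{(2)}]\le3(3+M)^k\sigma_t^2\sup_{-a\leq\tau\le t}\sum_Jv_J\|A_{J,\tau}\varphi\|, \tag{4.3.2}$$
where
$$A_{J,\tau}=\int_0^tds_3\int_{\Delta_J(s_3)}1_{\{\tau'\geq-a\}}\,T^*_{\tau-\tau'}T_{s_3-\tau'}\,du .$$
With third moments the same bound holds for $R[L^3]$, with $M$ replaced by $\max_jV_jEN_j^3/v_j$.

**3. The operator $A_{J,\tau}$.** Write $A\prec F$ if $A$ is dominated by a convolution with a finite positive measure whose multiplier has modulus at most $CF$. This relation is preserved by sums and products.

Let $U=\int_0^\infty e^{-h/t}T_h\,dh$. The operator $U+U^*$ has multiplier $2B_\emptyset$. Hence
$$U\prec B_\emptyset,\qquad U^*\prec B_\emptyset,\qquad\text{and also}\qquad U\prec(1/t+q)^{-1}. \tag{4.3.3}$$
The gap following an event of level $j$ is at most $t$ if $j>m$, and at most $a+t$ otherwise. Integrating over this range,
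$$\int T_r^*T_r\,dr\prec(\lambda_j+q)^{-1}. \tag{4.3.4}$$
Finally, for $H\ge0$ and $i+i'\le k$,
$$H^i(H\wedge t)^{i'}T_H\prec q^{-i}(1/t+q)^{-i'}, \tag{4.3.5}$$
because $(H\wedge t)(1/t+q)\le1+Hq$ and $(1+x)^ke^{-x}$ is bounded on $[0,\infty)$.

We claim that $A_{J,\tau}\prec B_J$, uniformly in $\tau$. On $\{s_3\le\tau\}$ the integrand is $T^*_{\tau-s_3}\prod_{j\in J}T^*_{r_j}T_{r_j}$, where the $r_j$ are the gaps up to time $s_3$. Since $0\le\tau-s_3\le t$, the claim for this part follows from (4.3.3) and (4.3.4).

On $\{s_3>\tau\}$, split $J$ into the sets $J_-$ and $J_+$ of events before and after $\tau$, and treat each such splitting separately. The integrand is $T_h\prod_{j\in J_-}T^*_{r_j}T_{r_j}$, where $h=s_3-\tau$ and the gaps are taken up to time $\tau$. The factors indexed by $J_-$ are handled by (4.3.4).

The times indexed by $J_+$ do not appear in the integrand. They contribute a volume of at most $h^n(h\wedge t)^{n'}$, where $n$ and $n'$ count the elements $j\le m$ and $j>m$ of $J_+$. Write $h=H+y$, with $H=\max(-\tau,0)$ and $0\le y\le t$. It remains to bound
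$$\int_0^t(H+y)^n\big((H\wedge t)+y\big)^{n'}T_HT_y\,dy .$$
Expand the powers and use $\int_0^ty^lT_y\,dy\le e\,l!\,U^{l+1}$. We get finitely many terms
$$C\,H^i(H\wedge t)^{i'}T_H\,U^{n+n'-i-i'}\,U,\qquad i\le n,\quad i'\le n' .$$
Apply the first relation in (4.3.3) to the last factor $U$, the third relation to the other factors $U$, and (4.3.5) to the rest. Each term is $\prec q^{-n}(1/t+q)^{-n'}B_\emptyset=B_{J_+}$. This proves the claim.

Lemma 4.1.1 now gives $\|A_{J,\tau}\varphi\|\le C\int B_J\,d\mu\le Cg_t$, and (4.3.2) finishes the proof. $\Box$

Let $v_j^M=V_jE[N_j(N_j-1);N_j\le M]$ and $\eta_M=1-\prod_j(v_j^M/v_j)$. Then $\eta_M\to0$ as $M\to\infty$, and Lemma 4.2.1 gives $R[L^2-L_M^{(2)}]\le\eta_M\sigma_t^2$. Hence, for all $x>0$,
$$R[L^2\min(1,L/x)]\le\sigma_t^2\,(\eta_M+C_Mg_t/x). \tag{4.3.6}$$

**Corollary 4.3.1.** *For the system of type $(k,m)$, the occupation time fluctuations are centered and their covariances are given by integrating (4.2.1) with $a=\infty$. There are random variables $\zeta_t>0$ and a constant $\Lambda$ such that, for all $t>0$,*
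$$\log Ee^{z\langle Y_t,\varphi\rangle}=\sigma_t^2\,E\frac{e^{z\zeta_t}-1-z\zeta_t}{\zeta_t^2},\qquad\operatorname{Re}z\le0, \tag{4.3.7}$$
$$P\big(\Lambda^{-1}\le t\zeta_t/\sigma_t^2\le\Lambda\big)\ge1/2. \tag{4.3.8}$$
*If all $EN_j^3<\infty$, then $E\zeta_t\le Cg_t$.*

*Proof:* For finite $a$, the left side of (4.3.7) is $R[e^{zL}-1-zL]$. By (4.3.6), the measures $\sigma_t^{-2}R^a[L^2;L\in\cdot\,]$ on $[0,\infty)$ are tight, and their masses tend to 1. Let $\zeta_t$ have the law of a limit point as $a\to\infty$.

Then (4.3.7) holds, and it shows that $\langle Y_t,\varphi\rangle$ has mean 0 and variance $\sigma_t^2$. The same argument applies to finite sums of occupation times of non-negative test functions, and polarization gives the covariances.

By (4.3.6), $P(\zeta_t>x)\le\eta_M+C_Mg_t/x$. Since $R[L]=t$, we also have $P(\zeta_t<x)\le xt/\sigma_t^2$. These bounds and Lemma 4.2.2 yield (4.3.8). The last assertion follows from Proposition 4.3.1 and Fatou's lemma. $\Box$

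### 4.4. Main results

Put $\varepsilon_t=\sigma_t/t$, so that $\varepsilon_t\asymp g_t/\sigma_t\asymp\sqrt{g_t/t}$.

*Proof of Theorem 2.2.1:*

**(i) implies (iv) and Gaussian limits.** Let $Z=\sigma_t^{-1}\sum_{i\le n}\langle Y_{tw_i},\psi_i\rangle$. The contribution of a clan to this sum, before centering, is at most $CL/\sigma_t$ in modulus. Here $L$ is formed with a test function a multiple of which dominates all the $|\psi_i|$. Use
$$|e^{iy}-1-iy+y^2/2|\le y^2\min(1,|y|)$$
and (4.3.6), and then let $a\to\infty$. This gives
$$\big|Ee^{iZ}-e^{-\operatorname{Var}Z/2}\big|\le C(\eta_M+C_M\varepsilon_t).$$
Let $t\to\infty$ and then $M\to\infty$. We obtain (iv), and the assertion on subsequential limits for finite-dimensional distributions.

**Tightness.** It suffices to consider one test function $\psi\ge0$. Let $a<\infty$, and take a partition $t_0<\dots<t_n$ of an interval $I$. For $x>0$ put
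$$S_i=\sigma_t^{-1}\langle Y_{t_i}-Y_{t_0},\psi\rangle,\qquad E_i=\{\max_{l\le i}S_l\ge x\}.$$
Both $S_i-S_{i-1}$ and $1_{E_{i-1}}$ are increasing functions of the Poisson system of clans. By the Harris–FKG inequality (Last and Penrose$^{(16)}$, Theorem 20.4), such functions are non-negatively correlated. Therefore
$$E[S_n;E_n]=\sum_iE[S_i;E_i\setminus E_{i-1}]+\sum_iE[S_i-S_{i-1};E_{i-1}]\ge xP(E_n). \tag{4.4.1}$$
Thus $P(E_n)\le(2/x)E(S_n-x/2)^+$. The same holds for $-S$, since both functions are then decreasing. Refining the partition and letting $a\to\infty$,
$$P\Big(\sup_{s\in I}|\langle Y_s-Y_{t_0},\psi\rangle|>x\sigma_t\Big)\le\frac2x\,E(|S_n|-x/2)^+ .$$
For $I=[tw,t(w+\delta)]$, Lemma 4.2.2 gives $ES_n^2\le C\delta$, and the limit points of $S_n$ are Gaussian. The upper limit of the right side is therefore at most $(2/x)E(\sqrt{C\delta}\,|\mathcal N|-x/2)^+=o(\delta)$. Summing over $1/\delta$ intervals proves tightness (Billingsley$^{(1)}$, Theorems 7.3 and 7.4).

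**(iv) implies (iii), and (iii) implies (ii).** The first implication is trivial. Since $\langle Y_t,\varphi\rangle\ge-t$ and $\mathcal N$ is unbounded below, (iii) forces $c_t/t\to0$, and (ii) follows.

**(ii) implies (i).** Take $z=-1/t$ in (4.3.7). Using $e^{-y}-1+y\ge y^2/(2+y)$ for $y\geq0$, and (4.3.8), we get
$$\log Ee^{-\langle Y_t,\varphi\rangle/t}\ge\frac{\varepsilon_t^2}{2(2+\Lambda\varepsilon_t^2)}. \tag{4.4.2}$$
Under (ii) the left side tends to 0 by bounded convergence. Hence $\varepsilon_t\to0$.

**(i) is equivalent to (v).** Now $\Psi=q$. Let $F(x)=\mu(\Psi\le x)$. Since $F(1/t)\le e\,p(t)$ and $p(t)=\int_0^\infty e^{-x}F(x/t)\,dx$, condition (v) says that $F(x)=o(x^k)$ as $x\to0$. The bound $g_t/t\ge ct^kF(1/t)$ shows that (i) implies (v).

Assume (v), so that $F(0)=0$. If $m=k$, then (i) follows from (2.2.1) by dominated convergence. If $m<k$, split $\{0<\Psi\le1\}$ according to $2^{n-1}<t\Psi\le2^n$. For $t\ge1$ this gives
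$$g_t/t\le C/t+C\sum_{n\in\mathbb Z}2^{-|n|}(2^n/t)^{-k}F(2^n/t),$$
which tends to 0 by dominated convergence. $\Box$

**Remark 4.4.1.** Integrating (4.4.1) as in Doob's inequality gives $E\sup_{s\le t}\langle Y_s,\psi\rangle^2\le8\operatorname{Var}\langle Y_t,\psi\rangle$ for $\psi\ge0$. On $\mathbb R^d$, it follows that this supremum moment is at most $C\|\psi\|^2\sigma_t^2$ for every continuous $\psi$ supported in a unit cube. By a partition of unity, the part of a Schwartz function outside a large ball then contributes uniformly little to $\sigma_t^{-1}Y_{tw}$. So tightness holds for each Schwartz function, and hence in $C([0,1],\mathcal S'(\mathbb R^d))$ by Mitoma's theorem$^{(19)}$.

*Proof of Theorem 2.2.2:* Let $Z=\sigma_t^{-1}\langle Y_t,\varphi\rangle$ and $\zeta=\zeta_t/\sigma_t$. By (4.3.7), for real $z$,
$$\ell(z):=\log Ee^{izZ}=E[(e^{iz\zeta}-1-iz\zeta)/\zeta^2].$$

With third moments, $E\zeta\le C\varepsilon_t$, so $|\ell(z)+z^2/2|\le C\varepsilon_t|z|^3$. Hence, for a small $c$ and $|z|\le c/\varepsilon_t$,
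$$|e^{\ell(z)}-e^{-z^2/2}|\le C\varepsilon_t|z|^3e^{-z^2/3}.$$
Esseen's inequality (Feller$^{(11)}$, Section XVI.3) states that
$$\mathcal K_t\le C\int_{-T}^T|e^{\ell(z)}-e^{-z^2/2}|\,\frac{dz}{|z|}+\frac CT .$$
With $T=c/\varepsilon_t$ it gives $\mathcal K_t\le C\varepsilon_t$.

For the lower bound, suppose first that $\Lambda\varepsilon_t>1$. Then $Z\ge-1/\varepsilon_t>-\Lambda$, so $\mathcal K_t\ge P(\mathcal N\le-\Lambda)$.

Otherwise, (4.3.8) gives $\varepsilon_t/\Lambda\le\zeta\le1$ with probability at least $1/2$. For $0<z<1$ we then have $|\ell(z)|\le1/2$ and
$$-\operatorname{Im}\ell(z)=E[(z\zeta-\sin z\zeta)/\zeta^2]\ge cz^3\varepsilon_t .$$
Consequently $-E\sin zZ\ge cz^3\varepsilon_t$. Let $f(x)=\int\sin(zx)\,h(z)\,dz$, where $h\ge0$ is smooth, non-zero and compactly supported in $(0,1)$. Then $f$ is an odd Schwartz function, and integration by parts gives
$$c\,\varepsilon_t\le|Ef(Z)-Ef(\mathcal N)|\le\|f'\|_1\,\mathcal K_t .\qquad\Box$$

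*Proof of Theorem 2.2.3:* By Theorem 2.2.1 it remains to compute covariances. The integrand in (4.2.1) is now $(\psi,T_r\psi')_\rho$, where from here on
$$r=s+s'-2\tau=|s-s'|+2\sum_{j\in J}r_j .$$

(a) Let $\psi,\psi'\ge0$. Integrating the $J$-th term over all $s'>s$ and all positive gaps gives $v_J(\psi,G(G/2)^{|J|}\psi')_\rho$, which is finite. For $s,s'\in[tw,tw']$, the restrictions on these variables disappear as $s$ and $tw'-s$ tend to infinity. By dominated convergence, $t^{-1}$ times the covariance of the increments over $[tw,tw']$ tends to
$$2(w'-w)\sum_Jv_J(\psi,G(G/2)^{|J|}\psi')_\rho .$$
This limit is additive in the interval, and all covariances are non-negative. So increments over disjoint intervals are asymptotically uncorrelated. Summation over $J$ gives the product formula.

(b) By monotone convergence $g_t\to\infty$, so $\sigma_t^2/t\to\infty$. Let $\psi_0=\psi-\langle\rho,\psi\rangle\varphi$. Lemma 4.1.2 gives $(\psi_0,T_r\psi_0)_\rho=o(p(r))$, and any bounded range of $r$ contributes $O(t)$ to the variance. Thus $\operatorname{Var}\langle Y_{tw},\psi_0\rangle=o(\sigma_t^2)$, and every limit is a multiple of $\rho$.

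If $j\notin J$, then $B_J=(\lambda_j+\Psi)B_{J\cup\{j\}}$. Splitting at $\Psi=\delta$ gives $\int B_J\,d\mu\le C_\delta+(1/t+\delta)g_t$. By Lemma 4.2.2, all terms with $J\ne[k]$ are therefore $o(\sigma_t^2)$. This proves the formula for $\sigma_t^2$. For $m=k-1$, the first $k-1$ gaps integrate to $(G/2)^{k-1}$, and the integrals over $s,s'\in[u_k,t]$ give $G_{t-u_k}^2$.

(c) Only the term $J=[k]$ matters. The image of $du\,ds\,ds'$, with $s,s'\le t$, under the map $r$ has density at most $Ct\,r^{k-1}(r\wedge t)$.

Let $k<\theta<k+1$, and rescale all times by $t$. We have $p(tr)/p(t)\to r^{-\theta}$. Since $p$ is bounded, Potter's bounds (Bingham et al.$^{(2)}$, Section 1.5) give $p(tr)/p(t)\le C\max(r^{-\theta-\delta},r^{-\theta+\delta})$ for all $r>0$ and large $t$. For small $\delta$ this is integrable against $r^{k-1}(r\wedge1)\,dr$. Dominated convergence gives the stated covariance.

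Let $\theta=k+1$. By Karamata's theorem$^{(2)}$, $\Gamma$ is slowly varying and $t^{k+1}p(t)=o(\Gamma(t))$. Consider the variance of the increment over $[tw,tw']$. For fixed $\delta>0$, the range $r>\delta t$ contributes $O(t^{k+2}p(t))=o(t\Gamma(t))$. On $r\le\delta t$ the density is $2^{1-k}t\,(w'-w+O(\delta))\,r^k/k!$. The variance is therefore asymptotic to $(w'-w)\,2^{1-k}v\,t\,\Gamma(t)/k!$, which identifies the limit. $\Box$

*Proof of Theorem 2.2.4:* Since $p$ decreases, $\Gamma(xt)\le x^{k+1}\Gamma(t)$ for $x\ge1$. For $m=0$ and $t\ge1$ it follows that
$$g_t=\sum_{i=0}^k\binom ki\frac1{i!}\int_0^\infty e^{-r/t}r^ip(r)\,dr\asymp\Gamma(t). \tag{4.4.3}$$
If $\Gamma(t)/t$ is bounded along a sequence, then along it $t^{-1}\int_0^t\langle X_s,\varphi\rangle ds$ has mean 1 and bounded variance, so it cannot tend to 0. This proves necessity.

Assume $\Gamma(t)/t\to\infty$, which forces $k\ge1$. By the monotonicity in the Appendix, it suffices to show that $R[1-e^{-L/t}]\to0$ for $a=0$. So we take $a=m=0$.

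Let $Q_s$ be the probability law of a clan with a distinguished particle $e_1$ alive at time $s$, obtained from $R$ by weighting each such particle with $\varphi$ of its position. Then
$$R[1-e^{-L/t}]=\frac1t\int_0^tQ_s\Big[\frac{1-e^{-L/t}}{L/t}\Big]ds .$$
It is therefore enough to show, for each $\delta>0$, that $L/t\to\infty$ in $Q_s$-probability, uniformly for $s\in[\delta t,t]$.

Fix $M$ such that $c_0:=2^{-k}\prod_jv_j^M/k!>0$. For $b<b'\le s$, let $Z(b,b')$ be the part of $L$ coming from particles $e_2$, alive at times $s_2<s-b$, such that $(e_1,e_2)$ is good, has $J=[k]$, and satisfies $s+s_2-2\tau\le b'$. For these particles $\tau\ge s-b'$. By Lemma 4.2.1,
$$Q_sZ(b,b')=c_0\int_b^{b'}(r-b)^kp(r)\,dr .$$
Given $n$ and $\epsilon\in(0,1)$, choose $b_0<\dots<b_n=s$ with $\Gamma(b_{i-1})=\epsilon^{k+2}\Gamma(b_i)$, and put
$$Z_i=\frac{Z(b_{i-1},b_i)}{c_0\Gamma(b_i)}.$$
Note that $b_0\to\infty$ as $s\to\infty$. We estimate the first two moments of the $Z_i$.

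First, restricting the integral to $r\ge b_{i-1}/\epsilon$ gives $(1-\epsilon)^{k+1}\le Q_sZ_i\le1$.

Second, Lemma 4.2.1 shows that $Q_sZ(b,b')^2$ does not depend on $s\ge b'$. Average it over $s\in[b',2b']$, and apply Proposition 4.3.1 with time horizon $2b'$. By (4.4.3) we get $Q_sZ_i^2\le C$ for large $s$, with $C$ independent of $n$ and $\epsilon$.

Third, let $i<l$, and use mark 2 for $Z_i$ and mark 3 for $Z_l$. Then $s_3<s-b_{l-1}\le\tau$, so mark 3 is removed before marks 1 and 2 separate. The weight of the triple is thus the product of the weights of the two pairs. The spatial factor (4.3.1) is at most
$$p(s+s_2-2\tau)\,\|T_{\tau+s_3-2\tau'}\varphi\|,\qquad\text{and}\qquad\tau+s_3-2\tau'\ge(s+s_3-2\tau')-b_{l-1}.$$
Since $\|T_y\varphi\|$ decreases in $y$, Lemma 4.1.2 yields
$$Q_sZ_iZ_l\le\frac1{\Gamma(b_l)}\int_0^{b_l}y^k\|T_y\varphi\|\,dy\le1+o(1).$$

Together these estimates give, as $s\to\infty$,
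$$Q_s\Big(\frac1n\sum_{i=1}^nZ_i-1\Big)^2\le\frac Cn+2-2(1-\epsilon)^{k+1}+o(1).$$
For large $n$ and small $\epsilon$, some $Z_i$ therefore exceeds $1/2$ with probability arbitrarily close to 1. On that event,
$$L/t\ge\tfrac12c_0\,\epsilon^{n(k+2)}\,\Gamma(\delta t)/t,$$
and the right side tends to infinity. $\Box$

## APPENDIX

### A.1. Construction of the systems of type $(k,m)$

A $j$-family evolves as a continuous time Galton–Watson process with finite mean, whose individuals evolve as $(j-1)$-families. By induction on $j$, a clan has finitely many events in bounded time intervals.

Let $f(s,x)$ be a finite sum of functions $1_{[0,t_i]}(s)\psi_i(x)$ with $\psi_i\in\mathcal C_c^+(S)$, and let $L(f)$ be the occupation integral of $f$ for a clan. For $a'>a$, a clan started at $-a'$ is, after time $-a$, the union of the progenies of its particles present at time $-a$. These particles have intensity $\rho$ under $R^{a'}$. Each progeny, with its inherited family structure, has the law of a clan started at $-a$. The progenies are dependent, but $1-e^{-x}$ is subadditive. Hence
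$$R^{a'}[1-e^{-L(f)}]\le R^a[1-e^{-L(f)}].$$
So the Laplace functionals $\exp\{-R^a[1-e^{-L(f)}]\}$ of the occupation times increase with $a$ and converge.

By (4.2.1) and (2.2.1), $\sup_aE\int_0^t\langle X_s,\psi\rangle^2ds<\infty$ for each $t$. By the Cauchy–Schwarz inequality, the paths $s\mapsto\langle Y_s,\psi\rangle$ are then tight in the space of continuous functions. They therefore converge jointly in law as $a\to\infty$, and the limit defines $Y$ for the system of type $(k,m)$. For $m=0$ the law does not depend on $a$.

### A.2. Type $(2,1)$ is the 2-level system of DGW

At time 0 the 1-families form a Poisson system whose intensity is the measure $R_a^1$ of DGW, (A.1.9). Their 2-level system uses $R_\infty^1$ instead. In both cases the Laplace exponent is the integral, with respect to that intensity, of $\mathbf u(\nu)=1-E_\nu e^{-L(f)}$, where $\nu$ is the initial 1-family.

Let $h=\int T_sf(s,\cdot)\,ds\in L^1(\rho)$. For $\nu'\le\nu$ we have $0\le\mathbf u(\nu)-\mathbf u(\nu')\le\langle\nu-\nu',h\rangle$. The Palm formula gives, for $a\le\infty$,
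$$\int\mathbf u\,dR_a^1=\int h(x)\,E\frac{\mathbf u(\nu_x^a)}{\langle\nu_x^a,h\rangle}\,\rho(dx),$$
where $\nu_x^a$ has the Palm law of $R_a^1$ at $x$. By the backward tree representation (DGW, Lemma A.3.1), these measures can be coupled so that $\nu_x^a\uparrow\nu_x^\infty$. The ratio lies in $[0,1]$ and converges to its value at $a=\infty$, which is 0 if $\langle\nu_x^\infty,h\rangle=\infty$. Dominated convergence identifies the two systems.
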